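\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\tube}{\mathbf{t}}
\newcommand{\lp}{{}_R\mathbf{p}}
\newcommand{\lqq}{{}_R\mathbf{q}}
\newcommand{\ltube}{{}_R\mathbf{t}}

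\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn}{Definition}

\begin{document}
\title{Rank functions, large tilting modules and representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angeleri H\"ugel, Kerner and Trlifaj proved that two large tilting modules $L$ and $W$ detect the representation type of a hereditary artin algebra $R$. For instance, $R$ is tame exactly when $L$ is noetherian over its endomorphism ring. We give a short direct proof of their characterizations of tame and of finite type. Where the finiteness conditions hold, they follow from the integrality of the defect. Where they fail, one chain of finite dimensional modules refutes them all, and this chain is built by taking minimal non-split extensions.
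\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Let $R$ be an indecomposable hereditary artin algebra of infinite representation type. Its indecomposable modules of finite length fall into three families: the preprojective modules $\p$, the regular modules $\tube$, and the preinjective modules $\q$. Non-zero maps between different families respect this order. One may therefore cut the category of finite length modules either just after $\p$ or just before $\q$.

Ringel \cite{R} extended these cuts to torsion pairs of arbitrary modules, among them the pair $(\Fcal,\Gen\tube)$ generated by $\tube$ and the pair $(\Ccal,\Qcal)$ generated by $\q$. Each cut also has an infinite dimensional tilting module attached to it. The first gives the Lukas module $L$, and the second gives a module $W$ generating the divisible modules, see \cite{L1,RR}.

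\medskip

The main result of Angeleri H\"ugel, Kerner and Trlifaj \cite[Theorem 18]{AKT} says that $R$ is tame if and only if $L$ is endonoetherian, if and only if $W$ is product-complete, if and only if $(\Ccal,\Qcal)$ splits. Exchanging $L$ and $W$ gives a characterization of finite type \cite[Theorem 19 and Corollary 20]{AKT}.

The proof in \cite{AKT} has two stages. First the finiteness conditions are shown to be equivalent to one another, by means of work on the telescope conjecture \cite{AST}, on Mittag-Leffler conditions \cite{AH}, and on Baer modules \cite{AHT}. The link with the representation type is then taken from Ringel's theorem that $(\Ccal,\Qcal)$ splits precisely in the tame case \cite[3.7--3.9]{R}, or else from \cite{RR} and a construction of Kerner in \cite{L1}. For finite type one needs in addition the generic module and a theorem of Lukas on the direct summands of $L$.

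Two later papers are close to our subject. Colpi, Mantese and Tonolo \cite[\S4]{CMT} showed that, over a noetherian ring, a $1$-cotilting module is $\Sigma$-pure-injective if and only if its torsion pair satisfies a finiteness condition of Reiten and Ringel \cite{RR}. Equivalently, there is no infinite ascending chain of finitely generated torsion-free modules with torsion factors. This can replace part of the first stage, but it does not produce such chains over a wild algebra. Angeleri H\"ugel, Hubery and Krause \cite{AHK} give a self-contained account of the tame case, in which the splitting of $(\Ccal,\Qcal)$ is obtained from the structure theory of divisible and Pr\"ufer modules.

\medskip

Our purpose is to bypass both stages and to derive the finiteness conditions, or their failure, from a rank function on the finite dimensional modules. Apart from textbook material on finite dimensional modules and the Perron--Frobenius theorem, we use three basic facts on tilting modules, filtrations and product-completeness. They are stated in Section~1. None of the theorems described above is used, so Ringel's theorem is reproved along the way. The results of \cite{AKT} on arbitrary rings and on Baer modules are not needed, and we do not treat them.

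Section 2 introduces the rank function. In Section 3 we use its integrality to settle the tame case. Section 4 deals with the chains considered in \cite{CMT}. We show that one chain violates all the finiteness conditions at once (Proposition \ref{obstruction}). The key step is Lemma \ref{extension}, which builds the chains for both cuts, over any ground field, by the same minimality argument. The characterizations of tame and finite type (Theorems \ref{tame} and \ref{finite}) are read off in Section 5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Notation.}
Throughout, $R$ is an indecomposable hereditary artin algebra. Its centre is a field $k$. Dimensions are taken over $k$, and $D=\Hom_k(-,k)$. We abbreviate $\Hom_R$, $\Ext^1_R$, $\Tor_1^R$ and $\otimes_R$ to $\Hom$, $\Ext$, $\Tor$ and $\otimes$. Given a class of modules $\Xcal$, put
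$$\Xcal^o=\{Y\mid \Hom(\Xcal,Y)=0\},\qquad \Xcal^\perp=\{Y\mid \Ext(\Xcal,Y)=0\},$$
and define ${}^o\Xcal$ and ${}^\perp\Xcal$ dually. The finite dimensional members of $\Xcal$ form the class $\Xcal^{<\omega}$. As usual, $\Add\Xcal$ (or $\add\Xcal$) consists of the summands of (finite) direct sums of modules in $\Xcal$, and $\Gen\Xcal$ consists of the factor modules of modules in $\Add\Xcal$.

A pair $(\Xcal,\Ycal)$ is a \emph{cotorsion pair} if $\Xcal={}^\perp\Ycal$ and $\Ycal=\Xcal^\perp$. It is a \emph{torsion pair} if $\Xcal=\Ycal^o$ and $\Ycal={}^o\Xcal$, so the torsion class comes second, as in \cite{AKT}. A torsion pair \emph{splits} if $\Ext(\Xcal,\Ycal)=0$. A module $Y$ is \emph{endonoetherian} (\emph{endofinite}) if it is noetherian (of finite length) over $\End Y$. It is \emph{product-complete} if $\Add Y$ is closed under direct products.

\subsection{Finite dimensional modules.}\label{fd}
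We refer to \cite{ARS,DR} for the following. The Grothendieck group $K_0$ of the finite dimensional modules carries the Euler form
$$\langle X,Y\rangle=\dim\Hom(X,Y)-\dim\Ext(X,Y).$$
The algebra is \emph{tame} if $\langle z,z\rangle\geq0$ for all $z$, that is, if its valued graph is Dynkin or Euclidean. Otherwise it is \emph{wild}. Thus finite type counts as tame, as it does in \cite[Theorem 19]{AKT}.

Let $\tau$ be the Auslander--Reiten translation and $\tau^{-1}$ its left adjoint. The Coxeter transformation is the automorphism $\Phi$ of $K_0$ with $\langle y,\Phi z\rangle=-\langle z,y\rangle$. It preserves the Euler form. If $P$ is projective, then $-\Phi[P]$ is the class of the injective module $D\Hom(P,R)$. If $X$ has no non-zero projective summand, then $\Phi[X]=[\tau X]$, and there are natural isomorphisms
\begin{equation}\label{AR}
\Ext(Y,\tau X)\cong D\Hom(X,Y),\qquad D\Ext(X,Y)\cong\Hom(Y,\tau X).\tag{AR}
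\end{equation}
Here $X$ is finite dimensional, but $Y$ may be arbitrary, see \cite{CB}.

Suppose that $R$ has infinite type. Then the sets $\p,\tube,\q$ of indecomposable preprojective, regular and preinjective right modules are disjoint and non-empty. Their analogues for left modules are $\lp,\ltube,\lqq$. We reserve the three adjectives for finite dimensional modules. The set $\p$ is a connected component of the Auslander--Reiten quiver, $\tau$ is an autoequivalence of $\add\tube$, and a finite dimensional module is preinjective if and only if it is killed by a power of $\tau^{-1}$.

By a \emph{cut} $(\Scal,\Tcal)$ we mean one of the pairs
$$(\add\p,\ \add(\tube\cup\q)),\qquad(\add(\p\cup\tube),\ \add\q),$$
or one of their analogues for left modules. A cut is a split torsion pair in the category of finite dimensional modules. In particular, $\Hom(\Tcal,\Scal)=0=\Ext(\Scal,\Tcal)$, both classes are closed under extensions, $\Scal$ is closed under submodules, and $\Tcal$ is closed under factor modules. Moreover, $R\in\Scal$ and $\tau\Tcal\subseteq\Tcal$. The pair $(D\Tcal,D\Scal)$ is the cut of the other kind on the other side.

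\subsection{Tilting modules and filtrations.}
A module $T$ is \emph{tilting} if $\Gen T=T^\perp$. A module $F$ is \emph{$\Scal$-filtered} if it has a continuous ascending chain of submodules $(F_\alpha\mid\alpha\leq\sigma)$ with $F_0=0$, $F_\sigma=F$, and all $F_{\alpha+1}/F_\alpha$ in $\Scal$. For a finite dimensional module $A$, an element $a\in A$, and any module $Y$, the \emph{finite matrix subgroup}
$$H_{A,a}(Y)=\{f(a)\mid f\in\Hom(A,Y)\}$$
is an $\End Y$-submodule of $Y$. We will use three general facts, in which $\Scal$ is any class of finite dimensional modules containing $R$.

\begin{enumerate}
\item[(F1)] There is a tilting module $T$ with $T^\perp=\Scal^\perp$, and every such $T$ satisfies $\Add T={}^\perp(\Scal^\perp)\cap\Scal^\perp$. See \cite[Chapters 5 and 6]{GT}.
\item[(F2)] The class ${}^\perp(\Scal^\perp)$ consists of the direct summands of $\Scal$-filtered modules. See \cite[3.1.2 and 3.2.4]{GT}.
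\item[(F3)] A product-complete module is $\Sigma$-pure-injective, and so has the descending chain condition on finite matrix subgroups. See \cite{KS,Z}.
\end{enumerate}

\subsection{The modules $L$ and $W$.}\label{LW}
As in \cite{AKT}, consider the classes of right modules
$$\Lcal=\p^\perp,\qquad\Mcal={}^\perp\Lcal,\qquad\Fcal=\varinjlim\add\p,\qquad\Gcal={}^o\Fcal,$$
and the classes of left modules
$$\Ccal={}^\perp(\lqq),\qquad\Dcal=(\Ccal^{<\omega})^\perp,\qquad\Qcal={}^o\Ccal.$$
Let $L_R$ and ${}_RW$ be any tilting modules with $L^\perp=\Lcal$ and $W^\perp=\Dcal$. These definitions also make sense in finite type, where every indecomposable module is both preprojective and preinjective.

In infinite type, \eqref{AR} gives $\Ccal=(\lqq)^o$. Hence $\Ccal$ is closed under submodules, products and direct limits, $\Ccal^{<\omega}=\add(\lp\cup\ltube)$, and $\Qcal$ is the smallest torsion class containing $\lqq$. The modules in $\Dcal$ are the \emph{divisible} modules. Similarly, $\Fcal=(\tube\cup\q)^o$ consists of the modules whose finite dimensional submodules are all preprojective, and $\Mcal\subseteq\Fcal$ by \eqref{AR}. The torsion class $\Gcal$ is Ringel's class $\Gen\tube$ of torsion modules.

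\medskip

\emph{In Sections 2--4 we assume that $R$ has infinite representation type.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rank functions}

If $R$ is tame, the \emph{rank} $r$ of a finite dimensional left or right module is the negative of its defect \cite{DR}. So $r:K_0\to\mathbb Z$ is a homomorphism which is positive, zero, and negative on the indecomposable preprojective, regular, and preinjective modules, respectively.

In the wild case, a substitute comes from an eigenvector of $\Phi$. This idea and the next lemma are known, see de la Pe\~na and Takane \cite{PT} and Ringel \cite{R2}. We include a proof, which uses the Perron--Frobenius theorem in the following form \cite{B}. Let $K\subseteq\mathbb R^n$ be a closed convex cone with non-empty interior and $K\cap-K=0$. If a linear endomorphism of $\mathbb R^n$ maps $K$ into itself, then its spectral radius is an eigenvalue with an eigenvector in $K$.

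\begin{lem}\label{rank}
Let $R$ be wild, and consider left modules. There are a homomorphism $r:K_0\to\mathbb R$ and a real number $\rho>1$ such that
\begin{enumerate}
\item $r(\tau X)=\rho^{-1}r(X)$ whenever $X$ has no non-zero projective summand;
\item $r\geq0$ on $\lp\cup\ltube$, $r\leq0$ on $\lqq$, and $r(R)>0>r(DR)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e_1,\dots,e_n$ be the classes of the simple modules, and let $K\subseteq K_0\otimes_{\mathbb Z}\mathbb R$ be the closed convex cone spanned by the classes of the preinjective modules. It lies in the positive orthant and contains the basis given by the indecomposable injectives, and $\Phi K\subseteq K$. So there is a non-zero $x=\sum x_ie_i\in K$ with $\Phi x=\rho x$, where $\rho$ is the spectral radius of $\Phi$. Since $\det\Phi=\pm1$, we have $\rho\geq1$.

Suppose that $\rho=1$, and put $b_{ij}=\langle e_i,e_j\rangle+\langle e_j,e_i\rangle$. From $\Phi x=x$ we get $\sum_jb_{ij}x_j=0$ for all $i$. As $b_{ij}\leq0$ for $i\neq j$, the vanishing of $x_i$ forces that of $x_j$ for every neighbour $j$ of $i$ in the graph of $R$. The graph is connected, so all $x_i$ are positive. Now for every $z=\sum z_ie_i$,
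$$2\langle z,z\rangle=-\sum_{i<j}b_{ij}x_ix_j\Big(\frac{z_i}{x_i}-\frac{z_j}{x_j}\Big)^2\geq0,$$
and $R$ is tame. Therefore $\rho>1$.

Put $r=\langle-,x\rangle$. Then $r\circ\Phi=\rho^{-1}r$, which gives (1). For $X\in\lp\cup\ltube$ and $Q\in\lqq$ we have $\Ext(X,Q)=0$, so $\langle X,Q\rangle\geq0$. Hence $r(X)\geq0$. Every $Q\in\lqq$ has class $-\Phi^m[P]$ for some projective $P$ and some $m\geq1$, so $r(Q)=-\rho^{-m}r(P)\leq0$. Finally, $r(R)=\sum x_i\langle R,e_i\rangle>0$ and $r(DR)=-\rho^{-1}r(R)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finiteness conditions in the tame case}

The first result is due to Reiten and Ringel \cite{RR}. The filtration used in the proof also appears in \cite[\S4]{CMT}.

\begin{prop}\label{cotorsion}
If $R$ is tame, then $(\Ccal,\Dcal)$ is a cotorsion pair.
\end{prop}

\begin{proof}
Let $0\neq C\in\Ccal$. The ranks of the finite dimensional submodules of $C$ are non-negative integers. Among the non-zero such submodules choose $V$ of least rank. Then $C/V\in\Ccal$, since a non-zero preinjective submodule $V'/V$ of $C/V$ would give $r(V')<r(V)$. We repeat this with $C/V$ and continue transfinitely. At limit steps the factor module stays in $\Ccal$, because $\Ccal$ is closed under direct limits. Thus $C$ is $\Ccal^{<\omega}$-filtered, and $\Ext(\Ccal,\Dcal)=0$ by (F2). Since $\lqq\subseteq\Dcal$, we conclude that
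$$\Dcal\subseteq\Ccal^\perp\subseteq(\Ccal^{<\omega})^\perp=\Dcal\quad\text{and}\quad\Ccal\subseteq{}^\perp\Dcal\subseteq{}^\perp(\lqq)=\Ccal,$$
as required.
\end{proof}

To pass from $L$ to finite dimensional modules, we need to know that its cyclic endosubmodules are finite matrix subgroups, compare \cite[9.9]{AH}. This rests on the easiest case of Hill's lemma \cite[4.2.6]{GT}, which we prove on the spot.

\begin{lem}\label{cyclic}
For every $x\in L$ there are $V\in\add\p$ and $v\in V$ such that $(\End L)x=H_{V,v}(L)$.
\end{lem}

\begin{proof}
By (F1) and (F2), $L$ is a direct summand of a module $F$ with an $\add\p$-filtration $(F_\alpha\mid\alpha\leq\sigma)$. We show by induction on $\alpha$ that every finite dimensional submodule $U\subseteq F_\alpha$ lies in a preprojective submodule $V\subseteq F_\alpha$ with $F_\alpha/V\in\Mcal$.

This is trivial for $\alpha=0$. If $\alpha$ is a limit ordinal, then $U\subseteq F_\beta$ for some $\beta<\alpha$, and the module $V$ found in $F_\beta$ will do, as $F_\alpha/F_\beta\in\Mcal$ by (F2). If $\alpha=\beta+1$, enlarge $U$ so that $U+F_\beta=F_\alpha$. Choose $V'\subseteq F_\beta$ for the submodule $U\cap F_\beta$, and put $V=U+V'$. Then $V\cap F_\beta=V'$, so $V/V'\cong F_\alpha/F_\beta$ and $F_\alpha/V\cong F_\beta/V'$. This completes the induction.

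Now take $U=xR$ and $\alpha=\sigma$. As $\Ext(F/V,L)=0$, every map $V\to L$ extends to $F$. Hence $H_{V,x}(L)=\{f(x)\mid f\in\Hom(F,L)\}=(\End L)x$.
\end{proof}

\begin{prop}\label{noetherian}
If $R$ is tame, then $L$ is endonoetherian.
\end{prop}

\begin{proof}
Let $x_1,x_2,\ldots\in L$. We must show that the chain $U_n=\sum_{i\leq n}(\End L)x_i$ becomes stationary. Choose $(V_i,v_i)$ for $x_i$ as in Lemma \ref{cyclic}, and put
$$B_n=V_1\oplus\dots\oplus V_n,\qquad a_n=(v_1,\dots,v_n)\in B_n.$$
Let $A_n/a_nR$ be the largest submodule of $B_n/a_nR$ that belongs to $\Tcal=\add(\tube\cup\q)$. Then $B_n/A_n$ is preprojective, so every map $A_n\to L$ extends to $B_n$, and
$$U_n=H_{B_n,a_n}(L)=H_{A_n,a_n}(L).$$

The projection $B_{n+1}\to B_n$ sends $a_{n+1}$ to $a_n$, and therefore restricts to a map $h_n:A_{n+1}\to A_n$. The modules $\Coker h_n$ and $A_{n+1}/a_{n+1}R$ lie in $\Tcal$, so their ranks are at most $0$. The kernel of $R\to a_{n+1}R$ is projective, so its rank is at least $0$. Consequently
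$$r(A_n)+r(\Ker h_n)\leq r(A_{n+1})\leq r(a_{n+1}R)\leq r(R).$$
The module $\Ker h_n$ is preprojective, so it is zero or has rank at least $1$. It follows that almost all $h_n$ are injective. The dimensions of the $A_n$ are then eventually non-increasing, so almost all $h_n$ are bijective. For these $n$ we have $U_{n+1}=U_n$, because $h_n(a_{n+1})=a_n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chains and Auslander--Reiten components}

Up to the requirement that the first term be cyclic, the following notion is taken from \cite[\S4]{CMT}.

\begin{defn}
A \emph{chain} for a cut $(\Scal,\Tcal)$ is an infinite sequence
$$M_0\subsetneq M_1\subsetneq M_2\subsetneq\cdots$$
of modules in $\Scal$ such that $M_0$ is cyclic and $M_i/M_{i-1}\in\Tcal$ for all $i\geq1$.
\end{defn}

\begin{prop}\label{obstruction}
Let $(M_i)$ be a chain for the cut $(\Scal,\Tcal)$. Let $T$ and $T'$ be tilting modules, on opposite sides, with $T^\perp=\Scal^\perp$ and $(T')^\perp=(D\Tcal)^\perp$.
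\begin{enumerate}
\item The module $M=\bigcup M_i$ lies in $\Tcal^o$, and $\Ext(M,Y)\neq0$ for some $Y\in\Add\Tcal$.
\item $T$ has an infinite strictly descending chain of finite matrix subgroups. In particular, it is neither product-complete nor endofinite.
\item $T'$ is not endonoetherian.
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry, we may assume that the $M_i$ are left modules. Write $M_0=Rm$ and $X_i=M_i/M_{i-1}$.

(1) A map from a module in $\Tcal$ to $M$ has its image in some $M_i$, and hence is zero. Put $N_i=M_i/M_0\in\Tcal$, $N=M/M_0$, and $Y=\bigoplus_i\tau N_i$. The restriction maps
$$\Ext(N_i,Y)\to\Ext(N_{i-1},Y)$$
are surjective because $R$ is hereditary. None of them is injective: by \eqref{AR}, the component belonging to the summand $\tau N_i$ of $Y$ is dual to the proper inclusion $\Hom(N_i,N_{i-1})\subsetneq\Hom(N_i,N_i)$. So $\varprojlim\Ext(N_i,Y)$ is isomorphic to a product of infinitely many non-zero vector spaces, and has uncountable dimension.

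The standard sequence $0\to\bigoplus N_i\to\bigoplus N_i\to N\to0$ shows that $\Ext(N,Y)$ maps onto this inverse limit. On the other hand, the first term of the exact sequence
$$\Hom(M_0,Y)\to\Ext(N,Y)\to\Ext(M,Y)$$
has at most countable dimension. Thus $\Ext(M,Y)\neq0$.

(2) Let $0\neq X\in\Tcal$. Then $\tau X\in\Tcal\subseteq T^\perp=\Gen T$. By \eqref{AR} we get $\Hom(X,T)=0$. We also get $\Ext(X,T)\neq0$, since the functor $\Ext(X,-)$ is right exact, commutes with direct sums, and does not vanish on $\tau X$. As $\Ext(M_i,T)=0$, there are exact sequences
$$0\to\Hom(M_i,T)\to\Hom(M_{i-1},T)\to\Ext(X_i,T)\to0$$
with non-zero last terms. Evaluation at $m$ embeds $\Hom(M_0,T)$ in $T$, so the subgroups $H_{M_i,m}(T)$ descend strictly. The last assertion follows from (F3) and the fact that these subgroups are $\End T$-submodules.

(3) For a finite dimensional left module $Z$ we have $D\Tor(T',Z)\cong\Ext(T',DZ)$. Hence
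$$\Tor(T',Z)=0\iff DZ\in(T')^\perp\iff\Ext(Z,\Tcal)=0\iff Z\in\Scal,$$
where the last step uses \eqref{AR}. Now let $X\in\Tcal$. The image of a map $T'\to DX$ has the form $DZ$ for a factor module $Z$ of $X$, and it lies in $\Gen T'=(T')^\perp$. So $Z\in\Scal\cap\Tcal$, that is, $Z=0$. This shows that $D(T'\otimes X)\cong\Hom(T',DX)=0$. We obtain exact sequences
$$0\to\Tor(T',X_i)\to T'\otimes M_{i-1}\to T'\otimes M_i\to0$$
with non-zero first terms. Therefore the maps $T'\to T'\otimes M_i$, $y\mapsto y\otimes m$, are surjective, and their kernels form a strictly ascending chain of $\End T'$-submodules.
\end{proof}

We turn to the construction of chains. All that is needed is a supply of non-split extensions by modules in $\Tcal$ whose rank is close to zero.

\begin{lem}\label{extension}
Let $(\Scal,\Tcal)$ be a cut, and let $r:K_0\to\mathbb R$ be a homomorphism with $r(R)>0$ and $r\leq0$ on $\Tcal$. Assume that
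\begin{itemize}
\item[$(*)$] for all $0\neq M\in\Scal$ and $\varepsilon>0$ there is $X\in\Tcal$ with $\Ext(X,M)\neq0$ and $r(X)>-\varepsilon$.
\end{itemize}
Then $(\Scal,\Tcal)$ has a chain.
\end{lem}

\begin{proof}
Call a non-zero finite dimensional module \emph{positive} if $r>0$ on all its non-zero submodules. Positive modules lie in $\Scal$. Since $r(R)>0$, some composition factor $M_0$ of $R$ is positive, and it is cyclic. So it suffices to embed any positive module $M$ properly in a positive module $E$ with $E/M\in\Tcal$.

The submodules of $M$ have only finitely many classes in $K_0$. Let $\varepsilon>0$ be the least value of $r$ on the non-zero ones. By $(*)$ there is a non-split sequence
$$0\to M\to E\to X\to0\qquad\text{with }X\in\Tcal\text{ and }r(X)>-\varepsilon.$$
Choose one with $\dim X$ minimal. We claim that $E$ is positive.

Suppose that $0\neq U\subseteq E$ and $r(U)\leq0$. The factor module $X'=E/(M+U)$ of $X$ lies in $\Tcal$, so
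$$0\geq r(X')=r(X)-r(U)+r(U\cap M)>-\varepsilon+r(U\cap M).$$
Thus $r(U\cap M)<\varepsilon$, which forces $U\cap M=0$. The same line now gives $r(X')>-\varepsilon$, and we have an exact sequence
$$0\to M\to E/U\to X'\to0.$$
It does not split, as a retraction $E/U\to M$ would yield a retraction $E\to M$. Since $\dim X'<\dim X$, this contradicts our choice.
\end{proof}

\begin{prop}\label{chains}
\begin{enumerate}
\item If $R$ is wild, the cut $(\add(\lp\cup\ltube),\add\lqq)$ has a chain.
\item Whether $R$ is tame or wild, the cut $(\add\p,\add(\tube\cup\q))$ has a chain.
\end{enumerate}
\end{prop}

\begin{proof}
We check the hypotheses of Lemma \ref{extension}.

(1) Take $r$ from Lemma \ref{rank}. The preinjective modules $\tau^nDR$ have rank $\rho^{-n}r(DR)$, which tends to $0$. If $0\neq M\in\add(\lp\cup\ltube)$, then for all $n\geq0$
$$D\Ext(\tau^nDR,M)\cong\Hom(M,\tau^{n+1}DR)\cong\Hom(\tau^{-n-1}M,DR)\neq0.$$
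This proves $(*)$.

(2) In the tame case let $r'$ be the rank of right modules. In the wild case put $r'(Z)=-r(DZ)$, with $r$ as in Lemma \ref{rank}. In both cases $r'(R)>0$, and $r'\leq0$ on $\tube\cup\q$. Fix $X\in\tube$. Then $r'(\tau^{-n}X)$ is $0$ in the tame case and $\rho^{-n}r'(X)$ in the wild case, so it tends to $0$. Since
$$D\Ext(\tau^{-n-1}X,P)\cong\Hom(P,\tau^{-n}X),$$
condition $(*)$ follows once we know that the set
$$\mathbf u=\{P\in\p\mid\Hom(P,\tau^{-n}X)=0\text{ for almost all }n\geq0\}$$
is empty.

By adjunction, $P\in\mathbf u$ if and only if $\tau^{-1}P\in\mathbf u$. Let $P\in\mathbf u$ and $P'\in\p$. If there is an irreducible map $P\to P'$, then $P'$ is a summand of the middle term of the almost split sequence from $P$ to $\tau^{-1}P$, so $P'\in\mathbf u$. If there is an irreducible map $P'\to P$, then there is one $P\to\tau^{-1}P'$, and again $P'\in\mathbf u$. As $\p$ is connected, $\mathbf u$ is either empty or all of $\p$. The second case is impossible, because $\Hom(R,\tau^{-n}X)\neq0$ for all $n$.
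\end{proof}

\begin{ex}
Let $R$ be the path algebra of the quiver with two vertices and three parallel arrows. Write dimension vectors as $(a,b)$, with $b$ at the sink. Up to a positive factor, $r(a,b)=b-\frac{3-\sqrt5}{2}\,a$. The chain in Proposition \ref{chains}(1) begins with modules of dimension vectors
$$(0,1),\quad(1,1),\quad(2,1),\quad(5,2),\quad(13,5),$$
and the preinjective factors have dimension vectors $(1,0)$, $(1,0)$, $(3,1)$, $(8,3)$. The ranks along the chain decrease strictly but stay positive, which an integer valued rank cannot do indefinitely.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representation type}

Now $R$ is any indecomposable hereditary artin algebra, and the notation is that of \ref{LW}.

In finite type, all conditions in the two theorems below hold for trivial reasons. Indeed, $\Lcal=\Add L$ is then the class of injective modules, $\Ccal=\Add W$ is the class of projective modules, and each of $\Mcal$, $\Fcal$, $\Dcal$ is the whole module category. Both $\Add L$ and $\Add W$ are closed under products. The modules $L\in\Add DR$ and $W\in\Add R$ are endofinite, being summands of direct sums of copies of a finite dimensional module.

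The first theorem is \cite[Theorem 18]{AKT}.

\begin{thm}\label{tame}
For an indecomposable hereditary artin algebra $R$, the conditions below are equivalent.
\begin{enumerate}
\item The classes $\Ccal$ and $\Dcal$ form a cotorsion pair $(\Ccal,\Dcal)$.
\item The tilting module $W$ is product-complete.
\item The tilting module $L$ is endonoetherian.
\item $(\Ccal,\Qcal)$ is a split torsion pair.
\item $R$ is tame.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $R$ has infinite type. By Propositions \ref{cotorsion} and \ref{noetherian}, (5) implies (1) and (3).

Assume (1). Then $\Add W=\Ccal\cap\Dcal$ by (F1), and both classes are closed under products, so (2) holds. The torsion class $\Dcal=\Gen W$ contains $\lqq$, and hence contains $\Qcal$. So $\Ext(\Ccal,\Qcal)=0$, which is (4).

Finally, let $R$ be wild. Apply Proposition \ref{obstruction} to the chain of Proposition \ref{chains}(1), with $T=W$ and $T'=L$. Here $\Tcal^o=\Ccal$ and $\Add\Tcal\subseteq\Qcal$, so its three parts show that (4), (2) and (3) fail. Thus each of these conditions implies (5).
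\end{proof}

The second theorem contains \cite[Theorem 19 and Corollary 20]{AKT}.

\begin{thm}\label{finite}
For an indecomposable hereditary artin algebra $R$, the conditions below are equivalent.
\begin{enumerate}
\item The class $\Mcal$ is closed under direct limits.
\item $\Mcal=\Fcal$.
\item $(\Fcal,\Gcal)$ is a split torsion pair.
\item The tilting module $L$ is product-complete.
\item The tilting module $L$ is endofinite.
\item The tilting module $W$ is endonoetherian.
\item $R$ has finite type.
\end{enumerate}
In particular, in infinite type $\Mcal\subsetneq\Fcal$, and the torsion pair $(\Fcal,\Gen\tube)$ is not split.
\end{thm}

\begin{proof}
We have seen that (7) implies the other conditions. Let $R$ have infinite type. Apply Proposition \ref{obstruction} to the chain of Proposition \ref{chains}(2), with $T=L$ and $T'=W$. Its first part gives a direct limit $M\in\Fcal$ of modules in $\add\p\subseteq\Mcal$, and a module $Y\in\Add(\tube\cup\q)\subseteq\Lcal\cap\Gcal$, such that $\Ext(M,Y)\neq0$. So $M\notin\Mcal$, and (1), (2) and (3) fail. Its second part rules out (4) and (5), and its third part rules out (6).
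\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} {\sc L. Angeleri H\"ugel and D. Herbera}, {\sl Mittag-Leffler conditions on modules}, Indiana Univ. Math. J. {\bf 57} (2008), 2459--2517.

\bibitem{AHT} {\sc L. Angeleri H\"ugel, D. Herbera and J. Trlifaj}, {\sl Baer and Mittag-Leffler modules over tame hereditary algebras}, Math. Z. {\bf 265} (2010), 1--19.

\bibitem{AHK} {\sc L. Angeleri H\"ugel, A. Hubery and H. Krause}, {\sl From finite to infinite length modules over tame hereditary algebras}, preprint (2026), arXiv:2604.27528.

\bibitem{AKT} {\sc L. Angeleri H\"ugel, O. Kerner and J. Trlifaj}, {\sl Large tilting modules and representation type}, Manuscripta Math. {\bf 132} (2010), 483--499. Statements are numbered as in arXiv:0804.0815.

\bibitem{AST} {\sc L. Angeleri H\"ugel, J. \v Saroch and J. Trlifaj}, {\sl On the telescope conjecture for module categories}, J. Pure Appl. Algebra {\bf 212} (2008), 297--310.

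\bibitem{ARS} {\sc M. Auslander, I. Reiten and S. O. Smal\o}, {\sl Representation Theory of Artin Algebras}, Cambridge University Press, Cambridge 1995.

\bibitem{B} {\sc G. Birkhoff}, {\sl Linear transformations with invariant cones}, Amer. Math. Monthly {\bf 74} (1967), 274--276.

\bibitem{CMT} {\sc R. Colpi, F. Mantese and A. Tonolo}, {\sl Cotorsion pairs, torsion pairs, and $\Sigma$-pure-injective cotilting modules}, J. Pure Appl. Algebra {\bf 214} (2010), 519--525; arXiv:0806.4345.

\bibitem{CB} {\sc W. Crawley-Boevey}, {\sl Infinite-dimensional modules in the representation theory of finite-dimensional algebras}, in: Algebras and Modules I, CMS Conf. Proc. {\bf 23} (1998), 29--54.

\bibitem{DR} {\sc V. Dlab and C. M. Ringel}, {\sl Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. {\bf 6} (1976), no. 173.

\bibitem{GT} {\sc R. G\"obel and J. Trlifaj}, {\sl Approximations and Endomorphism Algebras of Modules}, de Gruyter, Berlin 2006.

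\bibitem{KS} {\sc H. Krause and M. Saor\'{\i}n}, {\sl On minimal approximations of modules}, Contemp. Math. {\bf 229} (1998), 227--236.

\bibitem{L1} {\sc F. Lukas}, {\sl Infinite-dimensional modules over wild hereditary algebras}, J. London Math. Soc. {\bf 44} (1991), 401--419.

\bibitem{PT} {\sc J. A. de la Pe\~na and M. Takane}, {\sl Spectral properties of Coxeter transformations and applications}, Arch. Math. {\bf 55} (1990), 120--134.

\bibitem{RR} {\sc I. Reiten and C. M. Ringel}, {\sl Infinite dimensional representations of canonical algebras}, Canad. J. Math. {\bf 58} (2006), 180--224.

\bibitem{R} {\sc C. M. Ringel}, {\sl Infinite dimensional representations of finite dimensional hereditary algebras}, Symposia Math. {\bf 23} (1979), 321--412.

\bibitem{R2} {\sc C. M. Ringel}, {\sl The spectral radius of the Coxeter transformations for a generalized Cartan matrix}, Math. Ann. {\bf 300} (1994), 331--339.

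\bibitem{Z} {\sc W. Zimmermann}, {\sl Rein injektive direkte Summen von Moduln}, Comm. Algebra {\bf 5} (1977), 1083--1117.

\end{thebibliography}
\end{document}
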